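\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{A short proof of the fixed ray theorem for mappings with constant dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be an affine stretch of the plane and let $H(z)=h(z)^2$. Fletcher and Fryer proved that $H$ has one, two or three fixed rays, according to the position of the stretch factor relative to a threshold. We read this theorem off from the graph of a single odd function. We also give short proofs of their three accompanying theorems, on dense pre-images and basins, on the failure of uniform quasiregularity, and on the failure of quasiconformal equivalence near infinity.
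\end{abstract}

\maketitle

\section{Introduction}

The iteration theory of quadratic polynomials rests on normal families; see \cite{Milnor}. Quasiregular mappings can be iterated too, but the distortion of their iterates usually grows, and then other tools are needed. Fletcher and Goodman \cite{FG} introduced the maps $h(z)^2+c$, with $h$ an affine stretch, as a first family to study. Near infinity a quasiconformal change of variable removes the constant $c$ \cite{FFB}, which leaves the model $H(z)=h(z)^2$.

The central result of Fletcher and Fryer \cite{FF} counts and classifies the rays fixed by $H$. Their proof takes ten lemmas, and includes solving trigonometric equations for the parameter at which a neutral ray appears. Fletcher \cite{F2} later treated all degrees. His argument passes to a Blaschke product, applies the Denjoy--Wolff classification, and uses the theorem of \cite{F1} that the elliptic parameters form a starlike domain. Cao, Fletcher and Ye \cite{CFY} showed that this domain is bounded by an epicycloid.

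The proof given here uses one derivative and the intermediate value theorem. The fixed rays are the solutions of $g(x)=\theta$, where $\theta$ is the direction of the stretch and $g$ is an odd function which does not depend on $\theta$. The threshold is governed by a maximum of $g$. Up to a constant factor, this maximum is the difference of arc lengths whose monotonicity is proved in \cite{F1} by differentiating explicit formulas. As a maximum of increasing functions, it is monotone without any computation.

The other three theorems of \cite{FF} are then proved independently of one another. For the two which concern distortion, a triangular $2\times 2$ matrix replaces the infinite compositions of M\"obius maps used in \cite{FF}. No result of \cite{FF} is assumed.

\section{Statement of results}

Throughout, $K>1$, $\theta\in(-\pi/2,\pi/2]$ and
\[ h(z)=\frac{K+1}{2}\,(z+\mu\overline z),\qquad \mu=e^{2i\theta}\,\frac{K-1}{K+1},\qquad H(z)=h(z)^2.\]
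The map $H$ sends the ray $R_\varphi=\{re^{i\varphi}:r\geq0\}$ onto a ray $R_{\Ht(\varphi)}$, where $\Ht$ is the smooth function in \eqref{polar} below. If $R_\phi$ is fixed and $\phi\in(-\pi,\pi]$, we call $\phi$ a \emph{fixed angle} and $\lambda(\phi)=\Ht'(\phi)$ its \emph{multiplier}. The ray is \emph{attracting}, \emph{neutral} or \emph{repelling} according as $\lambda(\phi)<1$, $\lambda(\phi)=1$ or $\lambda(\phi)>1$.

The main theorem is \cite[Theorem 2.2]{FF}.

\begin{theorem}\label{main}
Let $0<|\theta|<\pi/2$. There is $K_\theta\in(2,\infty)$ such that:
\begin{itemize}
\item if $K<K_\theta$, then $H$ has exactly one fixed ray, and it is repelling;
\item if $K=K_\theta$, then $H$ has exactly two fixed rays, one repelling and one neutral, and the neutral ray attracts on one side and repels on the other;
\item if $K>K_\theta$, then $H$ has exactly three fixed rays, an attracting one lying between two repelling ones.
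\end{itemize}
For $\theta=0$ the same holds with $K_0=2$, except that at $K=2$ there is a single fixed ray, which is neutral and repels on both sides. For $\theta=\pi/2$ the first alternative holds for every $K$.
\end{theorem}

The exceptions at $\theta=0$ and $\theta=\pi/2$ are omitted from the statement in \cite{FF}, but appear in Lemmas 4.8 and 4.9 there.

When there are two or three fixed rays, exactly one is not repelling. Its \emph{basin} is the union of the rays whose iterates converge to it. The next two results are \cite[Theorems 2.3 and 2.9]{FF}.

\begin{theorem}\label{dense}
If $H$ has a single fixed ray, then its iterated pre-images are dense in $\C$. Otherwise the basin of the non-repelling fixed ray is dense in $\C$.
\end{theorem}

As in \cite[Definition 2.8]{FF}, we call $f$ \emph{nowhere uniformly quasiregular} on an open set if, on each non-empty open subset, the maximal dilatations of the iterates $f^n$ are unbounded.

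\begin{theorem}\label{nuqr}
The map $H$ is nowhere uniformly quasiregular on $\C$. For every $c\in\C$, the map $H+c$ is nowhere uniformly quasiregular on its escaping set, and in particular near infinity.
\end{theorem}

For $c\neq0$ a restriction on the domain is made in the abstract of \cite{FF}, though not in the theorem. Remark \ref{counter} shows that it is needed.

To a fixed angle $\phi$, Fletcher and Fryer attach the M\"obius map
\[ A_\phi(w)=\frac{\mu+e^{-i\phi}w}{1+e^{-i\phi}\overline\mu w}.\]
Its trace $\tr(A_\phi)$ is computed from a matrix of determinant $1$. Two maps $H_1,H_2$ of our family are \emph{quasiconformally equivalent near infinity} if $\Psi\circ H_1=H_2\circ\Psi$ near $\infty$ for some quasiconformal map $\Psi$ between neighbourhoods of $\infty$ with $\Psi(\infty)=\infty$. The last result is the contrapositive of \cite[Theorem 2.10]{FF}.

\begin{theorem}\label{qc}
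If $H_1$ and $H_2$ are quasiconformally equivalent near infinity, then they have the same number of fixed rays. When the fixed angles of each map are listed in increasing order, corresponding angles have the same value of $\tr(A_\phi)^2$.
\end{theorem}

We do not address the conjecture in \cite{FF} that distinct parameters are never equivalent, or its special case \cite[Corollary 2.11]{FF}.

Notation is set up in \S3. Theorem \ref{main} is proved in \S4, using only \S3.1. Theorems \ref{dense}, \ref{nuqr} and \ref{qc} are proved in \S5, \S6 and \S7 respectively.

\section{Preliminaries}

\subsection{Polar form of $H$}

We have $h(e^{i(\theta+x)})=e^{i\theta}(K\cos x+i\sin x)$. Let $\alpha(x)$ be the continuous argument of $K\cos x+i\sin x$ with $\alpha(0)=0$, and let $q(x)=K^2\cos^2x+\sin^2x$. Then $\alpha$ is odd, $\alpha(x+\pi)=\alpha(x)+\pi$ and $\alpha'=K/q$. This gives the polar form found in \cite{FG}:
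\begin{equation}\label{polar}
H(re^{i\varphi})=r^2q(\varphi-\theta)\,e^{i\Ht(\varphi)},\qquad \Ht(\varphi)=2\theta+2\alpha(\varphi-\theta).
\end{equation}
Thus $\Ht$ is increasing and $\Ht(\varphi+2\pi)=\Ht(\varphi)+4\pi$. We use the same symbol for the induced map of the circle $\R/2\pi\Z$.

\subsection{Distortion of the iterates}

In the conformal coordinates $(\log r,\varphi)$, formula \eqref{polar} shows that the derivative of $H^n$ is a matrix
\begin{equation}\label{triangle}
M_n(\varphi)=\begin{pmatrix}2^n&*\\0&(\Ht^n)'(\varphi)\end{pmatrix}
\end{equation}
which depends only on $\varphi$, and does so continuously. The distortion of $H^n$ at $re^{i\varphi}$ is therefore the continuous function $D_n(\varphi)=\|M_n(\varphi)\|^2/\det M_n(\varphi)$. Note that $D_1\equiv K$. We use the standard facts that distortion and maximal dilatation are submultiplicative under composition and are unchanged by taking inverses.

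\begin{lemma}\label{growth}
Let $\phi$ be a fixed angle with multiplier $\lambda$, and put $s=s(\phi)=\max\{\lambda/2,2/\lambda\}$. Then
\[ D_n(\phi)\to\infty,\qquad D_n(\phi)^{1/n}\to s,\qquad \tr(A_\phi)^2=2+s+1/s.\]
\end{lemma}

\begin{proof}
Here $M_n(\phi)=M^n$ with $M=\left(\begin{smallmatrix}2&\beta\\0&\lambda\end{smallmatrix}\right)$. The spectral radius formula gives the second limit, and hence the first if $\lambda\ne2$. If $\lambda=2$, then $\beta\neq0$ because $D_1>1$. The first limit then follows from $M^n=2^n\left(\begin{smallmatrix}1&n\beta/2\\0&1\end{smallmatrix}\right)$.

At $z=e^{i\phi}$ we have $h(z)\in\R e^{i\phi/2}$. So the derivative $v\mapsto 2h(z)h(v)$ of $H$ is a real multiple of the $\R$-linear map $e^{i\phi/2}h$, which has trace $(K+1)\cos(\phi/2)$ and determinant $K$. Since $H(z)/z>0$, this derivative is also conjugate to a real multiple of $M$. Comparing the ratios $\tr^2/\det$ gives
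\[ 2+s+\frac1s=\frac{(2+\lambda)^2}{2\lambda}=\frac{(K+1)^2\cos^2(\phi/2)}{K}=\frac{(1+e^{-i\phi})^2}{e^{-i\phi}(1-|\mu|^2)}=\tr(A_\phi)^2.\qedhere\]
\end{proof}

\section{Counting the fixed rays}

\subsection{Proof of Theorem \ref{main}}

Put $x=\varphi-\theta$ and $g(x)=x-2\alpha(x)$. By \eqref{polar},
\begin{equation}\label{key}
\Ht(\varphi)-\varphi=\theta-g(x),\qquad \Ht'(\varphi)=1-g'(x).
\end{equation}
So $R_\varphi$ is fixed exactly when $g(x)\equiv\theta \pmod{2\pi}$. The function $g$ is odd, $g(\pm\pi/2)=\mp\pi/2$, and
\begin{equation}\label{g}
g(x)=x-2\arctan\left(\frac{\tan x}{K}\right)\qquad\text{for }|x|<\pi/2.
\end{equation}
In particular $|g(x)|\leq|x|$ on $[-\pi/2,\pi/2]$. As $g(x+\pi)=g(x)-\pi$, it follows that $g$ maps $(\pi/2,3\pi/2)$ into $(-3\pi/2,-\pi/2)$, where no number is congruent to $\theta$. Hence the fixed rays correspond bijectively to the solutions of
\[ g(x)=\theta,\qquad -\pi/2\leq x\leq\pi/2.\]
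By \eqref{key}, the ray is repelling, neutral or attracting according as $g'(x)$ is negative, zero or positive. The function $g'=1-2K/q$ is even, and on $[0,\pi/2]$ it decreases strictly from $1-2/K$ to $1-2K<0$.

If $K\leq2$, then $g$ decreases strictly from $\pi/2$ to $-\pi/2$, so there is one solution. It has $g'<0$ unless $K=2$ and $x=\theta=0$. In that case $\theta-g(x)$ has the sign of $x$, so the ray repels on both sides.

If $K>2$, then $g'$ has a single zero $\eta$ in $(0,\pi/2)$. Let
\[ m=m(K)=\max_{[0,\pi/2]}g=g(\eta)\in(0,\pi/2).\]
Across $[-\pi/2,\pi/2]$, the graph of $g$ falls from $\pi/2$ to $-m$, rises to $m$, and falls to $-\pi/2$. The horizontal line at height $\theta$ therefore meets it as follows:
\begin{itemize}
\item if $m<|\theta|$, once, with $g'<0$;
\item if $m=|\theta|$, once with $g'<0$ and once at a strict local extremum;
\item if $m>|\theta|$, three times, with $g'$ negative, positive and negative in turn.
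\end{itemize}
At the extremum $\theta-g$ does not change sign, so by \eqref{key} that ray attracts on one side and repels on the other.

Finally, for each $x\in(0,\pi/2)$ the expression \eqref{g} increases strictly with $K$ and tends to $x$ as $K\to\infty$. So the maximum $m(K)$, which is continuous and vanishes at $K=2$, increases strictly from $[2,\infty)$ onto $[0,\pi/2)$. For $|\theta|<\pi/2$ take $K_\theta=m^{-1}(|\theta|)$. For $\theta=\pi/2$ we always have $m<|\theta|$. \qed

\subsection{Orbits of $\Ht$}

Let $\phi_-\leq\phi_+$ be the smallest and largest fixed angles. The later sections use three simple facts.

\begin{lemma}\label{orbits}
\leavevmode
\begin{enumerate}
\item On $\R$, we have $\Ht^n(\varphi)\to+\infty$ for $\varphi>\phi_+$ and $\Ht^n(\varphi)\to-\infty$ for $\varphi<\phi_-$.
\item If $\phi_-<\phi_+$, then $\Ht$ maps $(\phi_-,\phi_+)$ homeomorphically onto itself, and every orbit in this interval converges to the non-repelling fixed angle.
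\item If $X$ is a non-empty connected subset of the circle and $\Ht(X)\subset X$, then $\overline X$ contains a fixed angle.
\end{enumerate}
\end{lemma}

\begin{proof}
By \S4.1, each fixed angle satisfies $\Ht(\phi)=\phi$ in $\R$. Since $\Ht(\phi+2\pi k)=\phi+4\pi k$, there are no other real fixed points, and $\Ht(\varphi)-\varphi\to\pm\infty$ as $\varphi\to\pm\infty$. As $\Ht$ is an increasing homeomorphism, every orbit is monotone. It is constant, or converges to a non-repelling fixed point, or tends to $\pm\infty$. This gives (i) and (ii). In (iii), $\overline X$ is the circle, a point, or a closed arc mapped into itself.
\end{proof}

\section{Density of pre-images and basins}

Theorem \ref{dense} follows from a standard normal families argument, applied to the Blaschke product found in \cite[\S5]{FF}. We use two classical theorems; see \cite[\S3, \S5]{Milnor}. By Montel's theorem, a family of meromorphic functions omitting three fixed values is normal. By the Denjoy--Wolff theorem, the iterates of a holomorphic self-map of the unit disk $\D$ which is not an automorphism converge locally uniformly to a constant in $\overline\D$.

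\begin{proof}[Proof of Theorem \ref{dense}]
For $z=e^{i\varphi}$ we have
\[ e^{i\Ht(\varphi)}=\frac{h(z)}{\overline{h(z)}}=\frac{z^2+\mu}{1+\overline\mu z^2}=:B(z).\]
The rational map $B$ preserves $\D$, the unit circle and the exterior of the circle. Let $\phi$ be the only fixed angle if there is one, and the non-repelling one if there are several. Let $E$ be the set of points of the circle whose orbits converge to $e^{i\phi}$. If $\phi$ is the only fixed angle, then it repels on both sides, so $E$ consists of the iterated pre-images of $e^{i\phi}$. In every case, then, we must show that $E$ is dense in the circle.

Suppose that an open arc $I$ misses $E$. On the domain formed by $\D$, $I$ and the exterior of the circle, the iterates $B^n$ omit the four points of $B^{-2}(e^{i\phi})$, so they form a normal family. They converge to a constant $p$ on $\D$, and hence on the whole domain. Convergence on $I$ forces $|p|=1$, $B(p)=p$ and $p\neq e^{i\phi}$. So $p$ is a repelling fixed point, and every orbit from $I$ must land on it. This is impossible, since $p$ has only countably many iterated pre-images.
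\end{proof}

\section{Failure of uniform quasiregularity}

\begin{proof}[Proof of Theorem \ref{nuqr}]
Suppose that the iterates of $H$ have maximal dilatation at most $C$ on a non-empty open set. Then $D_n\leq C$ on some interval $I$, for all $n$. By \eqref{triangle} we have $D_n\geq 2^n/(\Ht^n)'$, so $(\Ht^n)'\geq2^n/C$ on $I$. Hence some $\Ht^k(I)$ covers the circle, and there is $\varphi\in I$ which $\Ht^k$ sends to a fixed angle $\phi$. But then
\[ D_n(\phi)\leq D_{n+k}(\varphi)\,D_k(\varphi)\leq C^2\]
for all $n$, contrary to Lemma \ref{growth}.

Now let $f=H+c$. By \cite[Theorem 2.1]{FFB}, there is a quasiconformal map $\Phi$ on a neighbourhood $U$ of infinity with $\Phi\circ f=H\circ\Phi$. We may assume that $f(U)\subset U$. Every non-empty open subset of the escaping set contains a disk $V$ which some $f^k$ maps injectively into $U$. The quasiconformal map $\Phi\circ f^k|_V$ satisfies $H^n\circ(\Phi\circ f^k)=\Phi\circ f^{n+k}$. A bound for the dilatations of the iterates of $f$ on $V$ would thus give a bound for those of $H$ on $\Phi(f^k(V))$, which we have excluded.
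\end{proof}

\begin{remark}\label{counter}
For $c\neq0$ the conclusion can fail outside the escaping set. Choose $\varepsilon>0$ with $4K\varepsilon^2<1$, and put $z_0=h^{-1}(i\varepsilon)$ and $c=z_0+\varepsilon^2$. Then $f=H+c$ fixes $z_0$ with derivative $2i\varepsilon h$. This linear map has trace $0$, so its square is the scalar $-4K\varepsilon^2$. Hence nearby orbits converge geometrically to $z_0$, and $f\circ f$ has distortion $1+O(|z-z_0|)$ at $z$. The product of these distortions along an orbit is uniformly bounded, so $f$ is uniformly quasiregular near $z_0$.
\end{remark}

\section{Obstructions to quasiconformal equivalence}

As in \cite[\S8]{FF}, we match the sectors between the outer fixed rays and compare the growth of distortion. The difference is that we recognize the sector by a purely topological property. Let
\[ S=\{re^{i\varphi}: r>0,\ \phi_-<\varphi<\phi_+\},\]
which is empty exactly when $H$ has a single fixed ray. By Lemma \ref{orbits}(ii) and \eqref{polar}, $H$ maps $S$ injectively into itself.

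\subsection{A characterization of the sector}

The function $G$ in the next proof is, on the escaping set, the Green's function of Broderius and Fletcher \cite{BF}; see also \cite[\S2]{F3}.

\begin{lemma}\label{sector}
Let $W\subset\C\setminus\{0\}$ be a domain which $H$ maps injectively into itself. Then $W\subset S$.
\end{lemma}

\begin{proof}
Since $1\leq q\leq K^2$, the function
\[ G(re^{i\varphi})=\log r+\sum_{k=0}^\infty 2^{-k-1}\log q\bigl(\Ht^k(\varphi)-\theta\bigr)\]
is continuous, and \eqref{polar} gives $G\circ H=2G$. So $(G,\arg)$ is a homeomorphism from $\C\setminus\{0\}$ onto $\R\times\R/2\pi\Z$, and in these coordinates $H$ is $(t,\varphi)\mapsto(2t,\Ht(\varphi))$.

If $W$ met $R_{\phi_+}$, it would contain a segment $\{t\}\times[\phi_+,\phi_++\varepsilon]$. By Lemma \ref{orbits}(i), some iterate wraps this segment more than once around a circle $\{G=2^nt\}$, whereas every iterate is injective on $W$. So $W$ misses $R_{\phi_+}$, and likewise $R_{\phi_-}$.

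The arc $X=\arg W$ therefore lies in $(\phi_-,\phi_+)$ or in $(\phi_+,\phi_-+2\pi)$, and $\Ht(X)\subset X$. In the second case, Lemma \ref{orbits}(iii) shows that $X$ contains an arc $(\phi_+,\phi_++\varepsilon)$ or $(\phi_--\varepsilon,\phi_-)$, modulo $2\pi$. By Lemma \ref{orbits}(i) the images of this arc cover the circle, which is impossible since they stay in $X$.
\end{proof}

\subsection{The image of a fixed ray}

Let $\Psi$ be a quasiconformal equivalence from $H_1$ to $H_2$. Indices $1$ and $2$ will distinguish objects attached to the two maps. Take $U=\{|z|>\rho\}$ with $\rho>1$ so large that $\Psi$ is a conjugacy on $U$ and does not vanish there. Since $|H_1(z)|\geq|z|^2$, we have $H_1(U)\subset U$.

For a fixed angle $\phi$ of $H_1$, put $X_\phi=\arg\Psi(R_\phi\cap U)$. This is a connected subset of the circle, and $\Ht_2(X_\phi)\subset X_\phi$.

\begin{lemma}\label{match}
If a fixed angle $\psi$ of $H_2$ lies in $\overline{X_\phi}$, then $s_1(\phi)=s_2(\psi)$.
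\end{lemma}

\begin{proof}
Let $C$ be the square of the maximal dilatation of $\Psi$, and let $z\in R_\phi\cap U$. Near $\Psi(z)$ we have $H_2^n=\Psi\circ H_1^n\circ\Psi^{-1}$. Compare maximal dilatations on neighbourhoods shrinking to $z$ and $\Psi(z)$. Since the distortions of $H_1^n$ and $H_2^n$ are continuous, this gives
\[ C^{-1}D_{1,n}(\phi)\leq D_{2,n}(\varphi)\leq C\,D_{1,n}(\phi)\]
for all $n$ and all $\varphi\in X_\phi$. By continuity the same holds at $\varphi=\psi$. Now take $n$th roots and apply Lemma \ref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{qc}}

By Lemma \ref{growth}, it is enough to show that the numbers of fixed rays agree and that corresponding angles have the same value of $s$.

If $S_1$ is non-empty, then $H_2$ maps the domain $\Psi(S_1\cap U)$ injectively into itself. By Lemma \ref{sector}, this domain lies in $S_2$. The same argument applies to $\Psi^{-1}$. After increasing $\rho$, we conclude that
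\begin{equation}\label{sectors}
z\in S_1\iff\Psi(z)\in S_2\qquad\text{for }z\in U,
\end{equation}
and that $S_1$ and $S_2$ are both empty or both non-empty.

If both are empty, each map has a single fixed angle, say $\phi$ and $\psi$. Lemma \ref{orbits}(iii) gives $\psi\in\overline{X_\phi}$, and Lemma \ref{match} finishes this case.

Otherwise, let $\phi_\pm$ and $\psi_\pm$ be the outer fixed angles of $H_1$ and $H_2$. By \eqref{sectors}, $\Psi$ carries each of the two sides of $S_1\cap U$ into a side of $S_2$. A sector lies to the left of its first side and to the right of its second, as one travels towards $\infty$. Since $\Psi$ preserves orientation and fixes $\infty$, we get $X_{\phi_\pm}=\{\psi_\pm\}$. Lemma \ref{match} gives $s_1(\phi_\pm)=s_2(\psi_\pm)$.

It remains to consider a third fixed angle $\phi_0\in(\phi_-,\phi_+)$ of $H_1$, which is attracting by Theorem \ref{main}. By \eqref{sectors} we have $X_{\phi_0}\subset(\psi_-,\psi_+)$. So by Lemma \ref{orbits}(ii), the closure of $X_{\phi_0}$ contains the non-repelling fixed angle $\psi_0$ of $H_2$. Both multipliers are at most $1$, and Lemma \ref{match} gives
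\[ 2/\lambda_1(\phi_0)=s_1(\phi_0)=s_2(\psi_0)=2/\lambda_2(\psi_0).\]
Thus $\psi_0$ is attracting, and $H_2$ has three fixed rays with $\psi_0$ as the middle angle. By symmetry, if $H_2$ has three fixed rays then so does $H_1$. \qed

\begin{remark}
The proof never needs different fixed rays of one map to have different traces, and in fact they need not. For $K=2+\sqrt3$ and $\theta=\pi/12$, the solutions of $g(x)=\theta$ are $x=\pi/4$, where $g'=0$, and $x=-5\pi/12$. The two fixed angles are then $\pm\pi/3$, and their squared traces coincide. This example is an exception to \cite[Lemma 8.5]{FF}, on which the original proof relies.
\end{remark}

\end{document}
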